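\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Width of a random walk avoiding its convex hull]
{On the width of a planar random walk with long steps avoiding its past convex hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification.} 60K35. Secondary 60G50, 52A22.}
\thanks{\textit{Key words:}\quad convex hull, heavy tails, monotone coupling, random walk, self avoiding, transversal fluctuations}
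\maketitle

\begin{quote}
{\sc Abstract}. {\small The rancher of Angel, Benjamini and Vir\'ag is a planar random walk which may not enter the convex hull of its past. The width of its path is conjectured to grow like $n^{3/4}$. We take i.i.d.\ step lengths with tail index $\al>1$ and prove that the width is at least $n^{(\al+1)/(2\al)-o(1)}$. For $\al=2$, which includes laws of finite variance, this is a lower bound with the conjectured exponent $3/4$. For $\al$ below an absolute constant $\al_0>1$ we prove a matching upper bound, which determines the exponent.}
\end{quote}

\section{Introduction}

Let $R,R_1,R_2,\ldots$ be i.i.d.\ positive random variables. The \textit{rancher} $(S_n)_{n\geq0}$ starts at $S_0=0\in\R^2$. Its step from $S_n$ to $S_{n+1}$ has length $R_{n+1}$. The direction of this step is uniform among the directions which do not point into the interior of the convex hull of $\{S_0,\ldots,S_n\}$. We study the \textit{width}
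\[w_n:=\max_{k\leq n}\operatorname{dist}(S_k,\R S_n).\]

For $R\equiv1$ this model is due to Angel, Benjamini and Vir\'ag \cite{ABV}, who showed that $\limsup\|S_n\|/n>0$. Zerner \cite{Z} obtained the same for the $\liminf$, with an exponential estimate. Comets, Menshikov and Wade \cite{CMW} proved that speed and direction converge for a variant with finite memory. On the basis of simulations, it is conjectured in \cite{ABV} that $w_n=n^{3/4+o(1)}$ in probability. The last question of that paper asks what happens for step lengths with thicker tails. We know of no published bound on the exponent of $w_n$, for any law of $R$.

Our result concerns polynomial tails.

\begin{theorem}\label{main}
Assume that $P[R>r]=r^{-\al+o(1)}$ as $r\to\infty$ for some $\al>1$. Let $\chi:=(\al+1)/(2\al)$ and $\ep>0$. Then
\begin{equation}\label{lower}
\lim_{n\to\infty}P\left[w_n\geq n^{\chi-\ep}\right]=1.
\end{equation}
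There is an absolute constant $\al_0>1$ such that if $\al\leq\al_0$ then $P$-a.s.
\begin{equation}\label{upper}
w_n\leq n^{\chi+\ep}\quad\mbox{for all large $n$,}\qquad\mbox{and}\qquad S_n/\|S_n\|\ \mbox{converges.}
\end{equation}
In particular, $\log w_n/\log n\to\chi$ in probability for $1<\al\leq\al_0$.
\end{theorem}

For $\al=2$ we have $\chi=3/4$. Thus the lower half of the $3/4$ conjecture holds for some step lengths of finite variance, for example if $P[R>r]\sim(r\log r)^{-2}$. The proof of (\ref{upper}) uses only the upper bound on the tail. Hence every law with a finite moment of order greater than one has a limiting direction and $w_n=O(n^{1-c})$ for some $c>0$.

The conjecture for $R\equiv 1$ is not settled here. We expect (\ref{upper}) for all $\al\leq2$, but our proof gives only an $\al_0$ very close to 1.

The exponent has a simple explanation. A walker who sees the hull under a small angle tends to follow the bisector of that angle. Suppose that the hull is long, thin and horizontal, and that the walker leaves it at a point $O$ by a step of length $r$. At position $(x,z)$ relative to $O$ the two tangents have slopes about $0$ and $z/x$. So $dz/dx\approx z/(2x)$, which gives $z\approx\sqrt{rx}$. The longest of $n$ steps has length about $n^{1/\al}$, and $\sqrt{n^{1/\al}n}=n^\chi$. The difficulty is that we do not know the fluctuations caused by the other steps. For the lower bound we show that they are either too small to disturb this picture or large enough to replace the long step. For the upper bound we add the steps scale by scale.

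Section 2 sets up the walk in continuous time. Section 3 contains a bound on the speed and a comparison lemma. In Section 4 we study the effect of one long step, and in Section 5 we deduce (\ref{lower}). Section 6 shows how the walk recovers from long steps, and Section 7 deduces (\ref{upper}).

\section{Notation}

By scaling we assume $E[R]=1$. We write $e_\theta:=(\cos\theta,\sin\theta)$ and $\nu_\theta:=e_{\theta+\pi/2}$. The constants $C,c_1,c_2,\ldots\in(0,\infty)$ are absolute, and $C$ may change from line to line. A subscript on $C$ indicates a dependence.

Let $(t,y)$, where $y=re_\theta$, run through a Poisson point process with intensity $dt\,d\theta\,P[R\in dr]$, $\theta\in[0,2\pi)$, and filtration $(\F_t)$. We call $y$ the \textit{proposal} at time $t$. The total length of the proposals in a time interval $I$ is $\len I$.

The state of a walk is a closed convex set $K$ with a boundary point $X$. Put
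\[g(\psi):=\sup_{w\in K}(w-X)\cdot e_\psi\in[0,\infty].\]
Then $N:=\{g=0\}$ is the arc of outer normals at $X$. A proposal $y$ is accepted if $y\cdot e_\psi>0$ for some $\psi\in N$. In this case $X$ moves to $X+y$, the set $K$ becomes the closed convex hull of $K\cup\{X+y\}$, and
\begin{equation}\label{lindley}
g(\psi)\quad\mbox{becomes}\quad(g(\psi)-y\cdot e_\psi)^+.
\end{equation}
So every $\psi\in N$ with $y\cdot e_\psi>0$ also belongs to the new arc. We lift the arcs to intervals in $\R$ in such a way that this remains true, and write
\[N_t=[B_t-\pi/2,\ A_t+\pi/2].\]
Unless $K_t$ is a point, $0\leq B_t-A_t\leq\pi$, and $[A_t,B_t]$ is the closure of the set of directions of the vectors $X_t-w$, $w\in K_t$. The accepted directions are those in $(B_t-\pi,A_t+\pi)$.

If $K_0=\{0\}$ then the jump chain of $(X_t)$ is the rancher, and the jump rate lies in $[\pi,2\pi]$. In this case $\phi_t\in[A_t,B_t]$ denotes the direction of $X_t$. Since consecutive arcs meet, $\phi_t$ changes at each jump by the actual angle between the two positions.

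For $a\leq b\leq a+\pi$ the \textit{$(a,b)$-walk} starts at the apex $0$ of the wedge $\{-re_\theta: r\geq0,\ a\leq\theta\leq b\}$. Its \textit{opening} is $b-a$, and it satisfies $A_t\leq a\leq b\leq B_t$ for all $t$. Its law is invariant under reflection in the bisector. The deviation from the bisector is
\[Z_t:=\max_{s\leq t}|X_s\cdot\nu_{(a+b)/2}|.\]
The $(0,0)$-walk is called the \textit{ray walk}. Auxiliary walks are always driven by the same proposals as the walk under study.

In Sections 6 and 7 we also use walks \textit{truncated at $L$}, for which the proposals longer than $L$ are deleted. Here $L$ is always so large that $\bar r:=E[R;R\leq L]\geq1/2$. Section 3 applies to these walks as well.

An \textit{error term} $\M_T$ is a sum of at most $C$ quantities $\sup_{t\leq T}|M_t|$, where $M$ is the compensated sum over the proposals of a predictable integrand bounded by $C\|y\|$. It may change from line to line. Since $E[R^q]<\infty$ for some $q\in(1,2]$, Burkholder's inequality gives $E[\M_T^q]=O(T)$. Hence there is a $c>0$, depending on the law of $R$, such that
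\begin{equation}\label{poly}
P[\M_T>T^{1-c}]\leq T^{-c}\qquad\mbox{for large $T$.}
\end{equation}
After truncation at $L$, Bernstein's inequality gives
\begin{equation}\label{bern}
P[\M_T>\ka T]\leq C\exp(-\ka^2T/(CL))\qquad(0<\ka\leq1).
\end{equation}

\section{Speed and monotonicity}

The drift computation in the next lemma is that of \cite{ABV} and \cite{Z}. The use of records in an oblique direction is inspired by \cite[Section 4]{Z}. It will be important that the constant $v:=1/48$ does not depend on the law of $R$.

\begin{lemma}\label{speed}
Let $X_0=0$ and $\theta\in\R$. For all $0\leq s\leq t\leq T$,
\begin{eqnarray}
\len(s,t]&\leq&7(t-s)+\M_T,\label{len}\\
(X_t-X_s)\cdot e_\theta&\geq&-\M_T\quad\mbox{if $A\leq\theta\leq B$ on $[s,t)$},\label{forw}\\
\|X_t\|-\|X_s\|&\geq&-\M_T,\label{rad}\\
\max_{s\leq u\leq t}\|X_u-X_s\|&\geq&v(t-s)-\M_T.\label{range}
\end{eqnarray}
\end{lemma}

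\begin{proof}
The compensator of $\len(0,t]$ is $2\pi\bar rt$, which gives (\ref{len}). In particular, no proposal up to time $T$ is longer than $\M_T$. The drift of $X$ is
\begin{equation}\label{drift}
\bar r\int_{B-\pi}^{A+\pi}e_\psi\,d\psi=\bar r\,(e_{B-\pi/2}+e_{A+\pi/2}).
\end{equation}
Its component along $e_\theta$ is $\bar r(\sin(B-\theta)+\sin(\theta-A))$, which is nonnegative for $\theta\in[A,B]$. This gives (\ref{forw}). It also gives (\ref{rad}), since $\|X+y\|-\|X\|\geq y\cdot X/\|X\|$.

For (\ref{range}) fix six equally spaced directions, one of which lies in $N_0$. Let $H_t$ be the sum of $(y\cdot e_\psi-g(\psi))^+$ over these directions $\psi$ and over the proposals accepted up to time $t$. This is the total increase of the support function in the six directions. Hence $H_t-H_s$ is at most six times the left side of (\ref{range}).

If $N$ contains one of the six directions, put $\Lambda:=0$. Then $H$ has drift at least $2\bar r$. Otherwise $N$ lies strictly between two neighboring directions. One of these, say $\psi$, belonged to the last arc which contained any of the six, because consecutive arcs meet. Put $\Lambda:=g(\psi)$.

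In the first kind of state a step $y$ makes $\Lambda$ at most $\|y\|$. So $H-\Lambda/4$ has drift at least $(2-\pi/2)\bar r$. In the second kind, (\ref{lindley}) shows that a step $y$ increases $H-\Lambda/4$ by at least $y\cdot e_\psi/4$. Both ends of $N$ are within $\pi/3$ of $\psi$, so by (\ref{drift}) the drift is at least $\bar r/4$. Therefore
\[H_t-H_s\geq(t-s)/8-\Lambda_s/4-\M_T.\]
Finally, $\Lambda_s\leq\M_T$. Indeed, during a period of the second kind $\Lambda$ starts below the length of one step and then has increments $-y\cdot e_\psi$, whose drift is negative.
\end{proof}

By (\ref{rad}) and (\ref{range}),
\begin{equation}\label{ball}
\|X_t\|\geq vt-\M_T\qquad(t\leq T).
\end{equation}
By (\ref{forw}) and (\ref{range}), every $(a,b)$-walk satisfies
\begin{equation}\label{long}
(X_t-X_s)\cdot e_{(a+b)/2}\geq v(t-s)-2Z_T-\M_T\qquad(s\leq t\leq T).
\end{equation}

Next we show that common proposals preserve an order between walks. This is in the spirit of the basic coupling of attractive particle systems \cite{L}.

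\begin{lemma}\label{comp}
Let $a\leq b\leq a+\pi$, let $\tau$ be a stopping time with $A_\tau\geq a$, and let $Y$ be the $(a,b)$-walk started at time $\tau$. Define
\[\tau':=\inf\Big\{t\geq\tau:\ B_t<b\vee\sup_{\tau\leq s\leq t}A_s\Big\}.\]
Then $A_t\geq A^Y_t$ for $\tau\leq t<\tau'$. For every $\theta$, a proposal $y$ at time $t\in(\tau,\tau']$ decreases $(X-Y)\cdot\nu_\theta$ by at most
\begin{equation}\label{loss}
\|y\|\max\{0,\ A_{t-}-\theta,\ \theta-b\}.
\end{equation}
\end{lemma}

Note that $\tau'$ does not occur as long as $[A_t,B_t]$ contains a fixed angle which is at least $b$. Note also that (\ref{loss}) vanishes if $A_{t-}\leq\theta\leq b$.

\begin{proof}
Let $\hat g$ equal $g$ to the right of $N$ and $-g$ elsewhere. Put
\[l_t:=\Big(b\vee\sup_{\tau\leq s\leq t}A_s\Big)-\pi/2\qquad\mbox{and}\qquad J_t:=[l_t,\ a+\pi/2].\]
The intervals $J_t$ decrease. For $t<\tau'$ we have $N_t\cup J_t\subseteq[l_t,l_t+\pi]$ and $N^Y_t\cup J_t\subseteq[b-\pi/2,a+\pi/2]$. We claim that
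\begin{equation}\label{order}
\hat g_t\leq\hat g^Y_t\quad\mbox{on $J_t$}\qquad(\tau\leq t<\tau').
\end{equation}
This implies
\begin{equation}\label{ends}
\max N_t\geq\max N^Y_t\qquad\mbox{and}\qquad\min N_t\geq\min N^Y_t,
\end{equation}
since otherwise (\ref{order}) would fail at $\max N_t^Y$ or at $\min N_t$, respectively. At time $\tau$ we have $\hat g\leq0=\hat g^Y$ on $J_\tau$. Now assume (\ref{order}) and consider the next proposal $y$.

Suppose that both walks accept it. Choose $\psi_1\in N^Y$ and $\psi_2\in N$ with $y\cdot e_{\psi_i}>0$. We may take $\psi_1\leq\psi_2$, since $\psi_2<\psi_1$ implies $\psi_1\in N$ by (\ref{ends}). These two angles remain in their arcs. To the left of $\psi_1$ both functions in (\ref{order}) are nonpositive before and after the step, and to the right of $\psi_2$ both are nonnegative. There (\ref{order}) persists by (\ref{lindley}). Between $\psi_1$ and $\psi_2$ we have $\hat g\leq0\leq\hat g^Y$.

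If exactly one walk accepts, then by (\ref{ends}) the jump of $X-Y$ is $\|y\|\nu_{\psi_0}$ for an angle $\psi_0$ as follows. If $X$ accepts, then $\max N^Y\leq\psi_0<\psi_2$ for some $\psi_2$ which remains in $N$. If $Y$ accepts, then $\psi_1<\psi_0\leq\min N$ for some $\psi_1$ which remains in $N^Y$. In both cases
\begin{equation}\label{psi}
b-\pi/2\leq\psi_0\leq A+\pi/2.
\end{equation}
Hence $|\psi-\psi_0|\leq\pi$ on $J$, and there $\nu_{\psi_0}\cdot e_\psi$ has the sign of $\psi-\psi_0$.

If $X$ accepts, then to the left of $\psi_0$ the function $\hat g$ is nonpositive and does not increase. To the right of $\psi_0$ it becomes at most $\hat g\vee0\leq\hat g^Y$. If $Y$ accepts, then to the right of $\psi_0$ the function $\hat g^Y$ is nonnegative and does not decrease. To the left of $\psi_0$ it becomes at least $\hat g^Y\wedge0\geq\hat g$. This proves (\ref{order}). The two assertions follow from (\ref{ends}) and (\ref{psi}).
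\end{proof}

\section{The effect of one long step}

We write $(x,z)$ for cartesian coordinates. The ray walk has the following property.
\begin{equation}\label{dense}
\parbox{0.8\textwidth}{If $Z_t\leq h$ and $2h+\M_t\leq vm/2$, then every interval $[s,s+m]\subseteq[0,t]$ contains a time at which $A\geq-\beta$, where $\beta:=5h/(vm)$.}
\end{equation}
Indeed, by (\ref{long}) the value of $z+\beta x$ at time $s+m$ exceeds its values on $K_s$. At a time when $z+\beta x$ attains a new maximum, $A\geq-\arctan\beta$.

The next lemma says that a walk follows the bisector of its wedge on every scale on which the ray walk is straight.

\begin{lemma}\label{bis}
For every $\eta>0$ there is a $\de>0$ such that the following holds for all $t\geq1/\de$ and $\si\in(0,1]$. If the ray walk satisfies $P[Z_t\geq\de\si t]\leq\de$, then the walk with opening $\si$ satisfies $P[Z_t\geq\eta\si t]\leq\eta$.
\end{lemma}

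\begin{proof}
Let $k$ be a large integer. Choose $\de\leq k^{-4}$ so small that $P[\M_t>t/k^4]\leq k^{-4}$ for $t\geq1/\de$. Let $X$ be the $(0,\si)$-walk, $\beta:=\si/k$ and $\theta:=(\si-\beta)/2$. We compare $X$ with the ray walk by Lemma \ref{comp}. Off an event of probability $Ck^{-4}$ this gives
\begin{equation}\label{crude}
(X_{s'}-X_s)\cdot\nu_\theta\geq-7\si(s'-s)-C\si t/k^4\qquad(s\leq s'\leq t),
\end{equation}
and by (\ref{dense}) every interval of length $t/k^2$ in $[0,t]$ contains a time at which $A\geq-\beta$.

For $0\leq j<k$ let $\tau_j$ be the first such time after $jt/k$, capped at $jt/k+t/k^2$. The blocks $(\tau_j,\tau_j+t/k-t/k^2]$ are disjoint. On the $j$-th block run a $(-\beta,\si)$-walk, and let $\xi_j$ be its displacement in direction $\nu_\theta$. The $\xi_j$ are i.i.d.\ and symmetric. By Lemma \ref{comp}, on the event above, $X\cdot\nu_\theta$ increases by at least $\xi_j$ during this block.

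The argument for (\ref{crude}), together with symmetry, shows that $|\xi_j|\leq C\si t/k$ off an event of probability $Ck^{-4}$. Apply Kolmogorov's inequality to the truncated variables. With probability at least $1-Ck^{-1/2}$, all partial sums of the $\xi_j$ exceed $-\si tk^{-1/4}$.

For $s\leq t$ the interval $[0,s]$ consists of complete blocks and at most $k+1$ other intervals, of total length at most $2t/k$. On the latter we use (\ref{crude}). Since $|\theta-\si/2|\leq\si/k$, we obtain
\[P\Big[\min_{s\leq t}X_s\cdot\nu_{\si/2}<-C\si tk^{-1/4}\Big]\leq Ck^{-1/2}.\]
Reflection gives the other half of the claim.
\end{proof}

Now we follow the walk along the parabola described in the introduction.

\begin{lemma}\label{chain}
Let $\ga\in(0,1/2)$ and $\ep>0$. There are $\eta,\de>0$ such that the following holds. Let $h(t):=\lambda t^\ga$ with $\lambda>0$, let $t_0\geq1/\de$ and $h(t_0)\leq\de t_0$, and assume that the ray walk satisfies
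\begin{equation}\label{straight}
P[Z_t\geq\de h(t)]\leq\de\qquad(t_0\leq t\leq T).
\end{equation}
Let $\tau_0$ be a stopping time of the ray walk, and center the coordinates at an $\F_{\tau_0}$-measurable point $O\in K_{\tau_0}$. Suppose that $0\leq x_{\tau_0}\leq t_0$, $z_{\tau_0}\geq h(t_0)$ and
\begin{equation}\label{past}
K_{\tau_0-}\subseteq\{z<h(t)(1+\eta x^-/t)\}\qquad(t_0\leq t\leq T).
\end{equation}
Then with conditional probability at least $T^{-\ep}$ the walk reaches height $h(T)/C$ by time $\tau_0+C_\ga T$.
\end{lemma}

\begin{proof}
Choose $\ka\in(0,1/10)$ with
\begin{equation}\label{kappa}
(1+\ka)^\ga<1+\ka(1-4\ka)/2.
\end{equation}
Then choose $\eta$ small in terms of $\ka$, $\ga$ and $\ep$, and $\de$ small in terms of $\eta$. Let $c_1:=20/v$. We may assume $c_1t_0\leq T$. Put
\[t_k:=(1+\ka)^kt_0,\qquad h_k:=h(t_k),\qquad\beta_k:=2\eta h_k/t_k.\]
For $k\geq1$ let $\tau_k$ be the first time from $\tau_{k-1}$ on at which $z+\beta_kx\geq h_k$. Let $E_k$ be the event that $|x|\leq t_j$ on $[\tau_0,\tau_j]$ and $\tau_j-\tau_{j-1}\leq c_1t_{j-1}$ for all $1\leq j\leq k$. We shall show that
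\begin{equation}\label{step}
P[E_{k+1}\mid\F_{\tau_k}]\geq1-2\eta\quad\mbox{on $E_k$}\qquad\mbox{if $c_1t_k\leq T$.}
\end{equation}
There are at most $1+\log T/\log(1+\ka)$ such $k$, so this proves the lemma.

On $E_k$ we have $z_{\tau_k}\geq(1-2\eta)h_k$. We also have $A_{\tau_k}\geq-\beta_k$. Otherwise some earlier position would be at least as high as $X_{\tau_k}$ and have a larger value of $z+\beta_kx$. For $k=0$ this contradicts (\ref{past}). For $k\geq1$ such a position cannot be visited during $[\tau_{k-1},\tau_k)$, by the definition of $\tau_k$. It cannot be visited during $[\tau_0,\tau_{k-1})$, where $z\leq(1+2\eta)h_{k-1}$. It cannot belong to $K_{\tau_0-}$ either, by (\ref{past}) with $t=t_{k-1}$.

Let $b:=(1-2\ka)h_k/t_k$, and start a $(-\beta_k,b)$-walk $Y$ at time $\tau_k$. Its opening lies in $[h_k/(2t_k),h_k/t_k]$, and its bisector has direction $\theta\geq(1-3\ka)h_k/(2t_k)$. Use (\ref{straight}), Lemma \ref{bis} and (\ref{poly}) for the time span $c_1t_k$. With probability at least $1-2\eta$ we have $Z^Y\leq C\eta h_k$, and the error terms of $X$ and $Y$ are at most $\eta t_k$. Assume this.

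Since $A\leq0\leq\theta\leq b$, Lemma \ref{comp} applies without loss in the directions $\nu_\theta$ and $\nu_0$. Together with (\ref{long}) it gives, for $\tau_k\leq t\leq\tau'\wedge(\tau_k+c_1t_k)$,
\[z_t\geq(1-C\eta)h_k+\max\{\theta(x_t-t_k),\ v(t-\tau_k)\sin\theta\}.\]
Moreover, $x_t\geq-t_{k+1}$ by (\ref{forw}). In view of (\ref{kappa}), unless $\tau'$ comes first, $\tau_{k+1}$ occurs by time $\tau_k+c_1t_k$ and no later than $x$ reaches $t_{k+1}-\eta t_k$. Steps are at most $\eta t_k$ long, so $x\leq t_{k+1}$ up to time $\tau_{k+1}\wedge\tau'$. Up to and including this time we therefore have $z>x^+\tan b$. Because $O\in K$, this implies $B>b$. Hence $\tau'>\tau_{k+1}$, and (\ref{step}) follows.
\end{proof}

\begin{prop}\label{ray}
For every $\ep>0$ and all large $T$ the ray walk satisfies $P[Z_T\geq T^{\chi-\ep}]\geq T^{-\ep}$.
\end{prop}

\begin{proof}
Let $\ep$ be small and $\ga:=1/2-\ep$, and take $\eta,\de$ from Lemma \ref{chain}. Put
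\[r:=T^{1/\al-\ep},\qquad r':=T^{1/\al+\ep},\qquad\lambda_1:=r/(3r'^\ga).\]
Then $\lambda_1T^\ga\geq T^{\chi-3\ep}$. We shall find $\lambda\geq\lambda_1$ and $t_0$ such that, with probability $T^{-o(1)}$, the hypotheses of Lemma \ref{chain} hold at a time $\tau_0=O(T)$. This suffices because $\ep$ is arbitrary.

Define
\[f(t):=\max\{h\geq0:\ P[Z_t\geq h]\geq(\log T)^{-2}\},\qquad\Lambda:=\sup_{r'\leq t\leq T}f(t)/t^\ga.\]
By (\ref{len}) and (\ref{poly}), $f(t)\leq8t$ in this range. Let $\de'\in(0,\de)$ be small in terms of $\eta$.

\textit{Case 1: $\Lambda\geq\de'\lambda_1$.} Here we do not need a long step. Choose $t_*\in[r',T]$ with $f(t_*)\geq\Lambda t_*^\ga/2$. For a large integer $M$, independent of $T$, define $t_0:=20Mt_*/\de$ and $\lambda:=Mf(t_*)/t_0^\ga$. Then $h(t_0)\leq\de t_0$ and
\[\lambda\geq\Lambda M^{1-\ga}(\de/20)^\ga/2>\Lambda/\de'.\]
Hence $\lambda\geq\lambda_1$, and (\ref{straight}) holds.

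The ray walk reaches height $f(t_*)$ by time $t_*$ with probability at least $(\log T)^{-2}/2$. When it first does so, $A=0$. By Lemma \ref{comp} we may then repeat the attempt with a new ray walk. Let $\tau_0$ be the first time at which the height is at least $Mf(t_*)=h(t_0)$. With probability $T^{-o(1)}$ we have $\tau_0\leq Mt_*$ and $\len(0,\tau_0]\leq t_0/2$. The hypotheses then hold with $O=(-t_0/2,0)$.

\textit{Case 2: $\Lambda<\de'\lambda_1$.} Take $\lambda:=\lambda_1$ and $t_0:=r'$. Then $h(t_0)=r/3$, and (\ref{straight}) holds. Call a time $s$ \textit{good} if $A_s\geq-\pi/2$ and if $K_s$ satisfies the inclusions (\ref{past}) with $O=X_s$. We claim that
\begin{equation}\label{good}
P[s\mbox{ is good}]\geq1/2-o(1)\qquad\mbox{uniformly in $s\leq T$.}
\end{equation}
The first requirement has probability at least $1/2$, by reflection and because $B-A\leq\pi$. The inclusions for $t\geq s$ follow from $Z_s\leq\de'h(s\vee t_0)$, which has probability $1-o(1)$.

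For the remaining $t$ let $m_j:=2^{-j}s$, $\rho_0:=0$ and
\[\rho_{j+1}:=\rho_j+20\de'h(m_j)/(vm_j).\]
As long as $m_j\geq t_0$, we look for stopping times $u_j\in[s-m_j,s-m_j/2]$ with $A_{u_j}\geq-\rho_j$. Take $u_0:=0$. Given $u_j$, start a $(-\rho_j,-\rho_j)$-walk at that time. Off an event of probability $2(\log T)^{-2}$ it satisfies $Z_{m_j}\leq\de'h(m_j)$, and its error terms are $o(m_j)$. Then (\ref{dense}) and Lemma \ref{comp} provide $u_{j+1}$. There are $O(\log T)$ stages, so all of them succeed with probability $1-o(1)$.

Given $t\in[t_0,s]$, choose $j$ with $t\leq m_j<2t$. Then $\rho_j\leq C\de'h(t)/t$. By (\ref{loss}), for $u\in[u_j,s]$,
\[z_u-z_s\leq2\de'h(m_j)+C\rho_jm_j\leq C\de'h(t).\]
Since $A_{u_j}\geq-\rho_j$, all points $(x,z)\in K_{u_j}$ satisfy
\[z-z_{u_j}\leq(x_{u_j}-x)^+\tan\rho_j\leq C\rho_j((x_s-x)^++t).\]
For small $\de'$ these two bounds give (\ref{past}). This proves (\ref{good}).

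Proposals with length in $[r,r']$ and direction in $[\pi/6,\pi/3]$ arrive at a rate $q\geq1/T$. Let $\tau_0$ be the time of the first one. By (\ref{good}), the probability that $\tau_0\leq1/(4q)$ and that the state just before $\tau_0$ is good is at least
\[\int_0^{1/(4q)}q\,(1/2-o(1)-qs)\,ds\geq1/20.\]
In that case the proposal is accepted, and the hypotheses of Lemma \ref{chain} hold with $O=X_{\tau_0-}$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}

Let $K_0=\{0\}$, and let $D_t$ be the smallest width of a strip containing $K_t$. We show that $D_t$ keeps doubling until it reaches the scale given by Proposition \ref{ray}.

\begin{proof}[Proof of (\ref{lower})]
We use a small absolute constant $\ka$, then a large absolute integer $M$, and then a large absolute constant $M'$. For small $\ep>0$ put $T:=n^{1-(M+1)\ep}$. By (\ref{poly}), with probability $1-o(1)$ the error terms in Lemma \ref{speed} up to time $n$ are at most $T$. We argue on this event.

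The diameter of $K_n$ is at most $8n$, and $\|X_s\|\geq vn/3$ for $s\in[n/2,n]$ by (\ref{ball}). Compare the area of the triangle $0,X_s,X_t$ with that of $K_{s\vee t}$. This gives
\begin{equation}\label{area}
|X_t\cdot\nu_{\phi_s}|\leq CD_{s\vee t}\qquad(n/2\leq s\leq n,\ t\leq n).
\end{equation}

Divide $[n/2,n]$ into blocks of length $(M'+M)T$. Consider a block which starts at time $s$ and has $D:=D_s\leq T^{\chi-\ep}$. Put $\theta:=\ka D/(16MT)$ and $a:=\phi_s-\theta$. Let $\tau$ be the first time after $s$ at which $A\geq a$, capped at $s+M'T$, and start an $(a,a)$-walk $Y$ at time $\tau$.

Call the block \textit{successful} if within time $MT$ the coordinate $Y\cdot\nu_a$ reaches $M\ka D$, without first falling more than $2\ka D$ below its running maximum. By Proposition \ref{ray} and reflection, it leaves $(-\ka D,\ka D)$ at the upper end within time $T$ with probability at least $T^{-\ep}/2$. Repeating this $M$ times by Lemma \ref{comp}, we see that the conditional probability of success is at least $(T^{-\ep}/2)^M$.

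We claim that $D_t$ exceeds $2D$ by the end of a successful block. Suppose that it does not. By (\ref{area}), throughout the block $|\phi_t-\phi_s|\leq CD/n$, and hence $\phi_t\in[a,a+2\theta]$. Use coordinates $(x,z)$ along $e_{\phi_s}$ and $\nu_{\phi_s}$. By (\ref{rad}), (\ref{range}) and (\ref{area}), at some time before $s+M'T$ the coordinate $x$ exceeds its values on $K_s$ by $vM'T/2$. For large $M'$ the function $z+\theta x$ has then attained a new maximum. So $A_\tau\geq a$.

Apply Lemma \ref{comp}. Up to time $\tau'\wedge(\tau+MT)$, the total loss (\ref{loss}) in direction $\nu_a$ is at most $2\theta\cdot8MT=\ka D$. Suppose that $t:=\tau'$ occurs before $Y\cdot\nu_a$ reaches $M\ka D$. Since $B_t\geq\phi_t\geq a$, there is a $u\in[\tau,t]$ with
\[\phi_t\leq B_t<A_u\leq\phi_u.\]
The block is successful, so $(X_u-X_t)\cdot\nu_\psi\leq4\ka D$ for all $\psi\in[a,a+2\theta]$. With $\psi=\phi_t$ this yields $A_u-B_t\leq\phi_u-\phi_t\leq C\ka D/n$. Every $w\in K_u$ satisfies
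\[(w-X_u)\cdot\nu_{A_u}\leq0\leq(w-X_t)\cdot\nu_{B_t}.\]
Hence the width of $K_u$ in direction $\nu_{B_t}$ is at most $4\ka D+8n(A_u-B_t)\leq C\ka D$. For small $\ka$ this contradicts $D_u\geq D$.

So the comparison stays valid, and $X\cdot\nu_{\phi_s}$ increases by at least $(M-2)\ka D$. For large $M$ this contradicts (\ref{area}). The claim follows.

There are at least $n^{(M+1)\ep}/C$ blocks. Thus, with probability $1-o(1)$, either $D_n>T^{\chi-\ep}$ or at least $(\log n)^2$ blocks are successful. Since $P[D_{n/2}\geq1/n]\to1$, it follows that $P[D_n>T^{\chi-\ep}]\to1$. With probability $1-o(1)$ fewer than $7n$ steps are taken by time $n$. Then $w_k\geq D_n/2$ for all $k\geq7n$. As $\ep$ is arbitrary, (\ref{lower}) follows.
\end{proof}

\section{Recovery from long steps}

From now on we assume only that $P[R>r]\leq r^{-\al}$ for large $r$, where $1<\al\leq2$. This suffices for (\ref{upper}), since we may decrease $\al$ slightly. The parameter $n$ is large. A probability is \textit{negligible} if it is at most $\exp(-c(\log n)^{3/2})$ for some $c>0$ independent of $n$. This property survives multiplication by $(\log n)^{C\log n}$, and in particular by powers of $n$.

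A time is a \textit{touching time} of an $(a,b)$-walk if $A=a$ at that time. Let $c_2:=100/v$. Fix a truncation level $L$. For $\ell\geq L$ and $\zeta\geq\exp(-(\log n)^2)$, let $\PP(\si,\ell,\zeta)$ be the following statement about the walk with opening $\si$.
\begin{quote}
For each $t\in[\ell,\ell(\log n)^2]$, with probability at least $1-2e^{-t/\ell}-\zeta$, we have $Z_t\leq c_2\si t$ and there is a touching time in $[t/c_2,t]$.
\end{quote}

\begin{lemma}\label{narrow}
There is an absolute constant $c_3$ such that $\PP(\si,\ell,\zeta)$ implies
\begin{equation}\label{lln}
P[Z_t>\ka\si t]\leq2\exp(-t/(C_\ka\ell))+C_\ka\zeta t/\ell\qquad(t>0,\ 0<\ka\leq1)
\end{equation}
and $\PP(\si',c_3\ell,\zeta(\log n)^3)$ for all $\si'\in[3\si/4,\si]$.
\end{lemma}

\begin{proof}
Write $z$ for the signed distance from the bisector, positive on its left. At a touching time we may start a new copy of the walk. By Lemma \ref{comp}, its touching times are touching times of the old walk, and its increments of $z$ are at most those of the old walk.

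Let $m:=k\ell$ for a large integer $k$, and let $\tau$ be the first touching time from $m$ on. Starting at time 0, pass repeatedly to the first touching time which is at least $\ell/c_2$ later. Each of these gaps exceeds $t$ with conditional probability at most $C(e^{-t/\ell}+\zeta)$, for all $t\geq0$. At most $c_2k+1$ gaps begin before $m$. By (\ref{len}) and (\ref{bern}), the variables $U:=\len(m,\tau]$ and $V:=Z_\tau$ therefore satisfy
\[P[U>t]\leq Ck(e^{-t/(C\ell)}+\zeta),\qquad P[V>\si t]\leq C_k(e^{-t/(C_k\ell)}+\zeta).\]
The variable $\xi:=z_m$ is symmetric, and $|\xi|\leq V$. At time $\tau$ the walk is extremal in direction $\nu_a$. Hence $z_\tau\geq\xi-\si U$.

Restart at time $\tau$ and iterate. We obtain i.i.d.\ copies $(\xi_j,U_j,V_j)$ with
\[\min_{s\leq t}z_s\geq\min_{J\leq t/m}\Big(\sum_{0\leq j<J}(\xi_j-\si U_j)-V_J\Big).\]
Replace each variable by 0 when its modulus exceeds the level at which the two terms in its tail bound are equal. For $t\geq m$ this has an effect with probability at most $C_k\zeta t/\ell$. The new variables satisfy the same tail bounds without $\zeta$, up to a factor 2. The new $\xi_j$ are centered, and the new $U_j$ have mean at most $C\ell\log k$. Choose $k$ so that this is at most $\ka m/4$. Bernstein's inequality and reflection give (\ref{lln}).

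For the second assertion let $X$ be the $(0,\si')$-walk and $Y$ the $(\si'-\si,\si')$-walk. The bisector of $Y$ has a direction in $[\si/4,\si/2]$. Put $\ka:=v/100$, and suppose that $Z^Y_t\leq\ka\si t$ and $\M_t\leq\ka t$. By Lemma \ref{comp} and (\ref{long}),
\[X_t\cdot\nu_0\geq v\si t/10\qquad\mbox{and}\qquad\min_{s\leq t}X_s\cdot\nu_0\geq-\si t.\]
The second inequality gives $X_s\cdot\nu_{\si'/2}\geq-5\si t$ for $s\leq t$. If the reflected event occurs too, then $Z_t\leq5\si t$ and $\max_{s\leq t}X_s\cdot\nu_0\leq9\si t$. Use this also with $t/c_2$ in place of $t$. Then $X\cdot\nu_0$ attains a new maximum during $[t/c_2,t]$, and this is a touching time. The probability that any of these events fails is bounded by (\ref{lln}) and (\ref{bern}).
\end{proof}

Lemma \ref{narrow} passes to smaller openings at a polynomial cost in time, but with a poor exponent. For $\al$ close to 1 the relevant opening decreases very slowly as the truncation level grows. So the lemma is needed only over a short range at each level, and the sharp exponent can be restored at the next level.

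Fix a small $\eta>0$. Let $\ep:=\eta/4$, and let $\de>0$ be small in terms of $\ep$. Let $\Sigma$ be the set of the angles $\si_j:=\pi(1-\de)^j$, $j\geq0$. For $1\leq i\leq I:=\lceil1/(\al\eta)\rceil+1$ put
\[L_i:=n^{i\eta},\qquad\bar\si_i:=\pi\wedge\big(n^{3\eta/2}L_i^{(1-\al)/2}\big),\qquad\ell_i(\si):=n^{\eta/3}L_i/\si^2.\]
Note that $\bar\si_i\geq n^{-1/4}$.

\begin{prop}\label{rec}
If $\al-1$ is smaller than an absolute constant, then the following holds for walks truncated at $L_i$, for all $i\leq I$ and all $\si\in\Sigma$ with $\si\geq\bar\si_i$.

{\rm(i)} $\PP(\si,\ell_i(\si),\zeta)$ holds with a negligible $\zeta$.

{\rm(ii)} Fix an initial state and $a\in\R$. Off an event of negligible probability, whenever $0<u\leq t\leq n^2$, $A_{u-}\geq a$, and $A<a$ and $B\geq a+\si$ on $[u,t]$, we have
\[t-u\leq\ell_i(\si)/2\qquad\mbox{and}\qquad g_t(a+\pi/2)\leq\si\ell_i(\si).\]
\end{prop}

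\begin{proof}
First, (ii) implies (i). Apply it to the $(-\si,0)$-walk, and let $t\geq\ell_i(\si)$. There is a touching time in $[t/3,t]$. Moreover, $X_s\cdot\nu_{-\si}\geq-\si\ell_i(\si)$ for $s\leq t$. By (\ref{len}), (\ref{bern}) and reflection, $Z_t\leq5\si t$ off an event of negligible probability.

If $\bar\si_i=\pi$ then (ii) is vacuous, because $B-A\leq\pi$. This covers $i=1$. We now assume (i) for $i$ and prove (ii) for $i+1$, where $\bar\si_{i+1}<\pi$. Call a proposal \textit{long} if its length lies in $(L_i,L_{i+1}]$. By rotation we may assume $a=-\si$. Put
\[G_t(\si_j):=g_t(\pi/2-\si_j)\ \mbox{ if $A_t<-\si_j$},\qquad G_t(\si_j):=0\ \mbox{ otherwise.}\]

\textit{Step 1: Walks without long proposals.} We have $\bar\si_i/\bar\si_{i+1}\leq n^{(\al-1)\eta/2}$. Assume $(\al-1)\log c_3\leq(2/3)\log(4/3)$. Iterating Lemma \ref{narrow}, we get $\PP(\si_j,\ell,\zeta)$ at truncation level $L_i$ for all $\si_j\geq\bar\si_{i+1}$. Here $\ell\leq Cn^{2\eta/3}L_i/\si_j^2$, and $\zeta$ is negligible. By (\ref{lln}) and (\ref{bern}), the walk with opening $\si_j$ truncated at $L_i$ satisfies
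\begin{equation}\label{short}
Z_t\leq\de\si_jt\quad\mbox{and}\quad\M_t\leq\de t
\end{equation}
off an event of negligible probability, for each $t\in[L_{i+1}/\si_j^2,n^3]$.

\textit{Step 2: Recovery.} Let $\En\in[L_{i+1},n^2]$. Suppose that at a stopping time, which we call 0,
\begin{equation}\label{energy}
G_0(\si_j)\leq\En\si_j^{-1-\ep}\qquad\mbox{for all $\si_j\geq\si$.}
\end{equation}
We claim that, off an event of negligible probability, $A\geq-\si$ occurs within time $C_\de\En\si^{-2-\ep}$, unless $B<0$ or a long proposal occurs first. All statements in this step refer to the time before such an interruption.

Let $\tau_j$ be the first time at which $A\geq-\si_j$, so that $\tau_0=0$. We construct numbers $d_j$, with $d_0=0$, which bound the diameter of the path on $[0,\tau_j]$. Suppose that $\si_{j+1}\geq\si$ and $\tau_{j+1}>\tau_j$. Then $A_{\tau_j}$ is within $\de\si_j$ of $-\si_{j+1}$. Hence $(X_u-X_{\tau_j})\cdot\nu_{-\si_{j+1}}\leq\de\si_jd_j$ for $0\leq u\leq\tau_j$. With (\ref{energy}) we get
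\[G_{\tau_j}(\si_{j+1})\leq\Gamma_j:=\de\si_jd_j+2\En\si_j^{-1-\ep}.\]

Let $t_j:=20\Gamma_j/(v\si_j)$. Start a $(-\si_j,0)$-walk truncated at $L_i$ at time $\tau_j$. Assume (\ref{short}) for $t=t_j$, and the same bound for the error terms of $X$. Let $x_s$ and $z_s$ be the components of $X_{\tau_j+s}-X_{\tau_j}$ along $e_{-\si_{j+1}}$ and $\nu_{-\si_{j+1}}$, and put $\omega:=(1/2-\de)\si_j$. Before $\tau_{j+1}$ we have $A<-\si_{j+1}$ and $z_s<\Gamma_j$. So Lemma \ref{comp} applies without loss in the directions $\nu_{-\si_{j+1}}$ and $\nu_{-\si_j/2}$. Together with (\ref{long}) and (\ref{forw}) it gives, for $s\leq t_j$,
\[z_s\geq vs\sin\omega-C\de\Gamma_j,\qquad x_s\sin\omega\leq z_s\cos\omega+C\de\Gamma_j,\qquad x_s\geq-\de t_j.\]
The first inequality shows that $\tau_{j+1}-\tau_j\leq t_j$. The step at time $\tau_{j+1}$ has length at most $\de t_j$. So the path on $[\tau_j,\tau_{j+1}]$ has diameter at most $(1+C\de)\Gamma_j(1+1/\sin\omega)$, and we may take
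\[d_{j+1}:=d_j+(2+C\de+C\si_j)\Gamma_j/\si_j.\]
The numbers $q_j:=d_j\si_j^{2+\ep}/\En$ then satisfy
\[q_{j+1}\leq(1-\de)^{2+\ep}(1+2\de+C\de^2+C\de\si_j)\,q_j+C.\]
For small $\de$ the factor in front of $q_j$ is at most $(1-\ep\de/2)(1+C\de\si_j)$. Since $\sum_j\de\si_j=\pi$, we get $q_j\leq C_\de$. Summing the $t_j$ proves the claim.

\textit{Step 3: Long proposals.} The expected number of long proposals in a time interval of length $\ell_{i+1}(\bar\si_{i+1})$ is at most
\[2\pi L_i^{-\al}\,n^{\eta/3-3\eta}L_{i+1}^\al\leq n^{-\eta/2}.\]
Let $k:=\lceil\sqrt{\log n}\,\rceil$ and $\En_0:=L_{i+1}(\log n)^2$. Off an event of negligible probability, no such interval in $[0,n^2]$ contains more than $k$ long proposals, and $\len[u,t]\leq8(t-u)+\En_0$ for all $u\leq t\leq n^2$. By a union bound we may also assume the conclusion of Step 2 at all proposal times up to $n^2$, for all $\si_j\geq\si$ in place of $\si$, and for the $k+1$ values of $\En$ used below.

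Let $Q$ be large in terms of $\de$. Suppose that $\si_j\geq\si$, that $A_{u-}\geq-\si_j$, that $A<-\si_j$ and $B\geq0$ on $[u,t]$, and that at most $m\leq k$ long proposals arrive in $(u,t)$. We show by induction on $m$ that
\begin{equation}\label{ind}
t-u\leq Q^{2m+1}\En_0\si_j^{-2-\ep}\qquad\mbox{and}\qquad G_t(\si_j)\leq Q^{2m+2}\En_0\si_j^{-1-\ep}.
\end{equation}

The first bound, for all $j$, implies the second. Indeed, $N_{u-}$ meets $N_u$ and therefore contains $\pi/2-\si_j$. So $X_{u-}$ is extremal in direction $\nu_{-\si_j}$, and it remains so until time $t$. This gives
\[G_t(\si_j)\leq G_t(\si_{j-1})+\de\si_{j-1}\len[u,t].\]
If $G_t(\si_{j-1})>0$ then the same argument applies to $\si_{j-1}$, on a subinterval of $[u,t]$. We sum over $j$ and use $G_t(\pi)=0$.

For the first bound with $m=0$, note that $G_u(\si_l)\leq L_{i+1}$ for $l\leq j$, by the same extremality. So Step 2 applies at time $u$ with $\En=\En_0$. For $m\geq1$ apply the induction hypothesis at the time of the last long proposal in $(u,t)$. Then apply Step 2 from that time on, with $\En=Q^{2m}\En_0$. This proves (\ref{ind}).

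Finally, $Q^{2k+2}(\log n)^2\si^{-\ep}\leq n^{\eta/3}/4$. If we had $t-u>\ell_{i+1}(\si)/2$ in (ii), then (\ref{ind}) would fail at time $u+\ell_{i+1}(\si)/2$. So (\ref{ind}) applies with $m=k$, and (ii) follows.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}

Again let $K_0=\{0\}$. We say that $[a,b]$ \textit{brackets} the walk at time $n$ if during $[n-n^{1-\eta},n]$ the direction $\phi_t$ stays in $[a,b]$, and each of the inequalities $A_t\geq a$ and $B_t\leq b$ holds at least once. Any larger interval then brackets the walk too. We show that brackets shrink polynomially fast.

\begin{proof}[Proof of (\ref{upper})]
Let $c_4:=v/400$, and let $\ka$ and $c_5$ be small absolute constants. If $\si\geq n^{\chi-1+2\eta}$ then $\si\geq\bar\si_I$ and $\ell_I(\si)\leq n^{1-\eta}$. Let $\mathcal G_n$ be the event that the following three conditions hold, for all such $\si\in\Sigma$ and all $a\in n^{-1}\mathbb Z$ with $|a|\leq n^2$.
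\begin{itemize}
\item No proposal up to time $2n$ is longer than $L_I$, and the error terms in Lemma \ref{speed} up to time $2n$ are at most $(2n)^{1-c}$, with $c$ as in (\ref{poly}).
\item The conclusion of Proposition \ref{rec}(ii) holds up to time $2n$.
\item Each $(a,a+\si)$-walk started at time $n$ or at a proposal time in $[n,3n/2]$ has $Z_t\leq\ka\si t$ and $\M_t\leq\ka t$ for $t=c_4n/2$.
\end{itemize}
We have $L_I\geq n^{1/\al+\eta}$. By (\ref{poly}), Proposition \ref{rec} and (\ref{lln}), the probability of $\mathcal G_n^c$ therefore decays polynomially. Hence $P$-a.s.\ $\mathcal G_n$ occurs for all large $n$ of the form $n_k:=(1+c_4)^k$.

Assume $\mathcal G_n$, and let $[a,b]$ bracket the walk at time $n$, where
\[n^{\chi-1+3\eta}\leq\si:=b-a\leq8.\]
Put $n':=(1+c_4)n$. We claim that
\begin{equation}\label{claim}
\parbox{0.8\textwidth}{$|\phi_t-\phi_n|\leq\si/10$ on $[n,n']$, and an interval of length $(1-c_5)\si$ brackets the walk at time $n'$.}
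\end{equation}
Let $a':=a-c_5\si$, $b':=b+c_5\si$ and $a'':=a+3c_5\si$, rounded to multiples of $1/n$. The rounding errors are $o(\si)$, and so are the jumps of $\phi$. By (\ref{len}) and (\ref{ball}), $\len(n,n']\leq\|X_n\|/25$.

As long as $\phi\geq a'+c_5\si/2$, we can apply Proposition \ref{rec}(ii) to $a'$, because $B\geq\phi$. It gives
\[(X_n-X_t)\cdot\nu_\theta\leq\si n^{1-\eta}\qquad\mbox{for }\theta:=A_t\vee a'\in[a',\phi_t].\]
Replacing $\theta$ by $\phi_t$, we obtain
\[\|X_n\|\sin(\phi_n-\phi_t)\leq\si n^{1-\eta}+(\phi_t-a')\|X_t-X_n\|.\]
Hence $\phi_n-\phi_t\leq(\phi_t-a')/20+o(\si)$. It follows that $\phi$ stays above $a'+c_5\si/2$ until time $n'$, and that $\phi_n-\phi_t\leq\si/10$. Together with the reflected argument this proves the first part of (\ref{claim}). It also shows that each of $A\geq a'$ and $B\leq b'$ occurs in every subinterval of $[n,n']$ of length $n^{1-\eta}$. (We include the reflected conditions in $\mathcal G_n$.)

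By symmetry assume $\phi_n\geq(a+b)/2$. Then $B\geq\phi\geq a+2\si/5$ on $[n,n']$. Choose $\si'\in\Sigma\cap[\si/4,\si/3]$. Let $\tau\leq n+n^{1-\eta}$ be the first time from $n$ on at which $A\geq a'$. If $A_\tau<a''$, then
\[g_\tau(a''+\pi/2)\leq(a''-a')\operatorname{diam}K_\tau\leq Cc_5\si n.\]
As long as $A<a''$, the coordinate $X\cdot\nu_{a''}$ cannot increase by more than this amount. By Lemma \ref{comp} it increases at least as much as that of the $(a',a'+\si')$-walk started at time $\tau$. The direction of the bisector of this walk exceeds $a''$ by at least $\si/10$. By (\ref{long}), it therefore gains at least $vc_4\si n/80$ in time $c_4n/2$.

Thus, for small $c_5$, the inequality $A\geq a''$ occurs by time $\tau+c_4n/2$. By Proposition \ref{rec}(ii), applied to $a''$ and $\si'$, it then recurs in every interval of length $n^{1-\eta}$ until time $n'$. So $[a'',b']$ brackets the walk at time $n'$. Its length is $(1-2c_5+o(1))\si$, which proves (\ref{claim}).

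For large $k$ the interval $[\phi_{n_k}-4,\phi_{n_k}+4]$ brackets the walk at time $n_k$, since $B-A\leq\pi$. Starting from it, (\ref{claim}) yields brackets at the later times $n_k$ whose lengths $\lambda_k$ satisfy
\[\lambda_{k+1}\leq(1-c_5)\big(\lambda_k\vee n_k^{\chi-1+3\eta}\big).\]
Choose $\al_0>1$ so close to 1 that for $\al\leq\al_0$ Proposition \ref{rec} applies and $1-c_5\leq(1+c_4)^{\chi-1}$. Let $3\eta<1-\chi$. Then $\lambda_k=O(n_k^{\chi-1+3\eta})$. By (\ref{claim}), $\phi_t$ converges to a limit $\phi_\infty$, and
\[|\phi_t-\phi_\infty|=O(t^{\chi-1+3\eta})\qquad\mbox{$P$-a.s.}\]
For $u\leq t$ the distance of $X_u$ from the line $\R X_t$ is at most $\|X_u\|\,|\phi_u-\phi_t|$, which is $O(t^{\chi+3\eta})$. The jump rate is at least $\pi$, so for large $n$ the $n$-th step is taken before time $n$. As $\eta$ is arbitrary, (\ref{upper}) follows.
\end{proof}

\end{document}
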